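# Dynamics of Bose fields far from equilibrium: error bounds for the classical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed finite temperature Gross–Pitaevskii equation from the many-body Schrödinger equation in two and three dimensions, and bound its error. The initial occupation numbers need not be thermal, and the interaction is a regular pair potential of either sign. For $N$ atoms with coupling constant $g$, the controlling parameter is $g^2N$, while $gN$ may diverge. Along a typical classical trajectory, every multi-time correlation function is reproduced with an error of order $g+g^2N$ on any fixed time interval. This order is optimal, and equals $T^{-1/2}$ for a three-dimensional thermal cloud at temperature $T=1/g$. We also prove convergence of the projected Gross–Pitaevskii equation for a class of states that includes interacting Gibbs states and quenches from them.

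## 1. Introduction

Experiments on dilute Bose gases often produce states with many highly occupied modes that are far from thermal equilibrium. The usual way to model them is to replace the field operator by a random classical field obeying the Gross–Pitaevskii equation (GPE), as proposed by Svistunov and Kagan [1].

Davis, Ballagh and Burnett [2] developed this proposal by dividing the modes into a coherent and an incoherent region. Their finite temperature GPE (FTGPE) couples the first region to averages of operators in the second. Dropping the coupling gives the projected GPE (PGPE), and treating it as a reservoir leads to the stochastic PGPE [3]. The FTGPE is not closed, however, and its derivation neglects quantum fluctuations without estimating them.

The standard mean-field theorems [4] do not provide this estimate, because they require $gN$ to stay bounded. So does the positive temperature result of Caporaletti *et al.* [5]. In a three-dimensional gas whose thermal fluctuations are nonlinear, $gN$ grows like $T^{1/2}$. Results at large volume [6] allow large $gN$, but concern nearly pure condensates.

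The regime of interest is well understood in equilibrium. Lewin *et al.* [7] and Fröhlich *et al.* [8] derived the classical Gibbs measure, and time-dependent correlations were treated in one dimension in [9]. The closest work to ours is that of Nam, Zhu and Zhu [10]. They prove convergence of time-dependent correlations in two and three dimensions, for the Gibbs state of a repulsive potential of positive type. Their argument uses compactness and domination by the invariant Gibbs measure [11], and gives no rate.

In this paper we treat potentials with the same regularity as in [10], but we assume neither equilibrium nor repulsion, and we obtain the optimal error along individual trajectories. To our knowledge this is the first derivation of classical field dynamics for non-thermal, multimode states with $gN\to\infty$.

We use several ideas from elsewhere. The expansion of propagators in phase-space translations, and the commutator cancellation in section 5.1, also appear in the uniqueness proof of [10]. The random product in section 5.3 is a version of a quantum simulation algorithm of Granet and Dreyer [12], used here in the spirit of Maurey's empirical method [13].

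Sections 2 and 3 define the model and the two regions. Section 4 states the closed equation and the main theorem, which is proved in section 5. Section 6 treats the PGPE, and section 7 concludes.

## 2. Hamiltonian

We consider bosons in a periodic box of side $2\pi$ in dimension $d=2$ or $3$. The volume measure is normalised, so that the plane waves $e_k=e^{ik\cdot x}$ are orthonormal. We write $h=-\nabla^2$ and $\langle k\rangle=1+|k|$, and denote second quantisation by $d\Gamma$. The Hamiltonian is

$$
\hat H=d\Gamma(h+V_{\rm ext}-\mu)+g\sum_{r<r'}w(x_r-x_{r'}),\qquad 0<g\le1,
$$

with $V_{\rm ext}$ real, and $w$ real and even.

### 2.1 Basis set representation

Let $A_j$ run through the functions $A_0=1$, $\cos q\cdot x$ and $\sin q\cdot x$, with one $q$ from each pair $\pm q\ne0$. Let $q_j$ be the wave vector of $A_j$. Then

$$
w(x-y)=\sum_j\lambda_jA_j(x)A_j(y),\qquad V_{\rm ext}=\sum_jc_jA_j .
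$$

Our only assumption on the potentials is

$$
0<\ell=\sum_j\langle q_j\rangle(|\lambda_j|+|c_j|)<\infty. \tag{1}
$$

We write $\pi_j=\langle q_j\rangle(|\lambda_j|+|c_j|)/\ell$, so that $\sum_j\pi_j=1$.

The scaled mode and density operators are

$$
\hat u_k=\sqrt g\,\hat a_k,\qquad \hat\sigma_j=g\,d\Gamma(A_j)-m\delta_{j0},
$$

where $m$ is defined below. The value of $\mu$ affects only the overall phase of the field. We take $\mu=\lambda_0m-gw(0)/2$, so that up to a constant

$$
\hat H=d\Gamma(h+V_{\rm ext})+\frac1{2g}\sum_j\lambda_j\hat\sigma_j^2 . \tag{2}
$$

This operator is self-adjoint on each sector of fixed particle number, whatever the signs of the $\lambda_j$.

### 2.2 Initial states

Let $\Psi_u$ be the coherent state with $\hat u_k\Psi_u=u_k\Psi_u$. We consider the states

$$
\rho=\mathbb E\,|\Psi_u\rangle\langle\Psi_u|,\qquad u=\varphi+\xi. \tag{3}
$$

Here $\varphi\in L^2$ is a given wave function, and the $\xi_k$ are independent centred complex Gaussians with variances $\gamma_k$. For $\varphi=0$, this is exactly the quasi-free state with occupation numbers $n_k=\gamma_k/g$. We also write $\gamma$ for the operator with eigenvalues $\gamma_k$ in the plane-wave basis.

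Fix $\alpha=2$ if $d=3$, and any $\alpha\in(1,2)$ if $d=2$. With $\nabla_e$ the lattice difference along any axis, we assume

$$
\|\varphi\|\le C_0,\qquad |\nabla_e^n\gamma_k|\le C_0\langle k\rangle^{-\alpha-n}\quad(n=0,1,2). \tag{4}
$$

The variances may depend on $g$. We set $m=\sum_k\gamma_k$ and assume, for some fixed $\beta>0$, that

$$
\varepsilon^2:=g(1+m)\le g^\beta . \tag{5}
$$

Since $g\langle\hat N\rangle=m+\|\varphi\|^2$, the parameter $\varepsilon^2$ is comparable to $g+g^2\langle\hat N\rangle$.

For example, take $n_k=(e^{\omega(k)/T}-1)^{-1}$ with $T=1/g$ large, where $\omega$ is a positive constant plus any positive definite quadratic form. This allows a different temperature along each axis. Then $\varepsilon^2$ is of order $T^{-1/2}$ for $d=3$ and $T^{-1}\log T$ for $d=2$. Another example in $d=3$ is the cascade spectrum $\gamma_k=(1+k^2)^{-7/6}e^{-gk^2}$, for which $\varepsilon^2$ is of order $g^{2/3}$. In these examples $gN\to\infty$.

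## 3. Projection operator

Let $P$ project onto the coherent region $|k|\le\Lambda$, and let $Q=1-P$. We split the classical field into $\psi=Pu$ and $\eta=Qu$.

We impose no condition on the occupation at the cutoff. In the three-dimensional thermal example, a fixed fraction of the atoms lie in modes with $n_k<1$. These modes are sampled from (3) like all the others.

## 4. Equations of motion

The closed FTGPE is

$$
\begin{aligned}
i\partial_t\psi&=h\psi+P\{V(\psi+\eta)\},\qquad i\partial_t\eta=h\eta+Q\{V(\psi+\eta)\},\\
V&=V_{\rm ext}+w*\big(|\psi|^2+\psi^*\eta+\eta^*\psi+|\eta|^2-m\big).
\end{aligned}\tag{6}
$$

Expanding the first equation gives the linear, anomalous, scattering and growth terms of [2], with classical products in place of the bath averages. A pair of this form is written down in appendix E of [2], under the assumption that every mode is classical.

The sum $u(t)=\psi(t)+\eta(t)$ solves $i\partial_tu=(h+V)u$ with initial value $u$, where

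$$
V=\sum_j(c_j+\lambda_j\sigma_j)A_j,\qquad \sigma_j(t)=\langle u(t),A_ju(t)\rangle-m\delta_{j0}.
$$

The solution is global because $w$ is bounded and $\|u(t)\|$ is conserved. The difficulty is to obtain bounds that are uniform as $\|u\|^2\approx m\to\infty$.

Let $\hat X$ stand for any of $\hat u_k$, $\hat u_k^\dagger$, $\hat\sigma_j$. Write $\hat X(t)=e^{i\hat Ht}\hat Xe^{-i\hat Ht}$, and let $X(t)$ be the corresponding classical quantity.

**Theorem 1.** *Assume (1), (4) and (5). For every $\tau,\delta>0$ there is a set $\Omega$ of initial fields, of probability at least $1-\delta$, with the following property. For $u\in\Omega$, $n\ge1$ and $t_1,\dots,t_n\in[0,\tau]$ in any order,*

$$
\big\|(\hat X_1(t_1)-X_1(t_1))\cdots(\hat X_n(t_n)-X_n(t_n))\Psi_u\big\|\le C\varepsilon^n, \tag{7}
$$

$$
\big|\langle\Psi_u,\hat X_1(t_1)\cdots\hat X_n(t_n)\Psi_u\rangle-X_1(t_1)\cdots X_n(t_n)\big|\le C\varepsilon^2 . \tag{8}
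$$

*The constant depends only on $n,\tau,\delta,\ell,C_0,\alpha,\beta$. In particular it is independent of $g$, $m$, the modes chosen and the cutoff.*

The theorem also controls averages in the state $\rho$. Consider

$$
\hat{\mathcal O}=o_1(\hat Y_1(t_1))\cdots o_n(\hat Y_n(t_n)), \tag{9}
$$

where each $\hat Y_r$ is a density $\hat\sigma_j$ or a quadrature of some $\hat u_k$. The functions $o_r$ are bounded by one and have Lipschitz constant at most one. Let $\mathcal O(u)$ be the classical value of (9).

By the spectral theorem, $\|(o(\hat Y)-o(Y))\Psi_u\|\le\|(\hat Y-Y)\Psi_u\|$. Replacing the factors one at a time from the right gives

$$
\|(\hat{\mathcal O}-\mathcal O(u))\Psi_u\|\le C\varepsilon\ \text{ on }\Omega,\qquad
|\operatorname{Tr}\rho\,\hat{\mathcal O}-\mathbb E\,\mathcal O(u)|\le2\delta+C\varepsilon. \tag{10}
$$

The powers of $\varepsilon$ in (7) and (8) cannot be improved. At $t=0$ we have $\|(\hat\sigma_0-\sigma_0)\Psi_u\|=\sqrt g\,\|u\|$, which is of order $\varepsilon$. Further, if $w=\lambda_0$ is constant and $V_{\rm ext}=0$, then

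$$
|\langle\Psi_u,\hat u_k(t)\Psi_u\rangle|=|u_k|\exp\!\big[-g^{-1}\|u\|^2(1-\cos g\lambda_0t)\big],
$$

whereas $|u_k(t)|=|u_k|$. The difference is of order $\varepsilon^2$. Thus (8) fails to give a small error, and no better bound is possible, once $g^2N$ is of order one, however highly the mode $k$ is occupied.

## 5. Detailed analysis of the coupling terms

We first show that the classical potential is bounded independently of $m$ (sections 5.1–5.4). We then use this bound to control the quantum fluctuations (section 5.5).

Constants $C$ depend only on the parameters listed in theorem 1. The trace and Hilbert–Schmidt norms are written $\|\cdot\|_1$ and $\|\cdot\|_2$, and $A_j[t]=e^{ith}A_je^{-ith}$.

### 5.1 Phase-space translations

For $q\in\mathbb Z^d$ and $a$ in the box, define the unitary operator $E(q,a)e_k=e^{ia\cdot k}e_{k+q}$. Then

$$
E(q,a)E(q',a')=e^{ia\cdot q'}E(q+q',a+a'),\qquad e^{ith}E(q,a)e^{-ith}=e^{itq^2}E(q,a+2tq).
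$$

For $n=0,1$, let $|B|_n$ be the infimum of $\int\langle q\rangle^n\,d|\varrho|$ over all complex measures $\varrho$ with $B=\int E(q,a)\,d\varrho$. These norms are submultiplicative and dominate the operator norm. They are invariant under adjoints and under free evolution.

Define

$$
Z(B)=\langle u,Bu\rangle-\operatorname{Tr}\gamma B,\qquad Z_*=\sup_{q,a}|Z(E(q,a))|,\qquad G(a)=\sum_k\gamma_ke^{ik\cdot a}.
$$

Appendix A proves that

$$
\mathbb E Z_*\le C,\qquad |a|\,|G(a)|\le C, \tag{11}
$$

where $|a|$ is the periodic distance to the origin. The identities $1=E(0,0)$ and $|e_k\rangle\langle e_k|=\int e^{-ik\cdot a}E(0,a)\,da$ give

$$
\|u\|^2\le m+Z_*,\qquad |u_k|^2\le C_0+Z_* . \tag{12}
$$

The expectation in $u$ of $[E(q,a),E(q',a')]$ is

$$
(e^{ia\cdot q'}-e^{ia'\cdot q})\big\{Z(E(q+q',a+a'))+\delta_{q,-q'}G(a+a')\big\}.
$$

When $q'=-q$, the prefactor is at most $|q|\,|a+a'|$, which cancels the singularity of $G$. Hence

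$$
|\langle u,[B',B]u\rangle|\le C(1+Z_*)\,|B'|_1|B|_0 . \tag{13}
$$

Now let $V(t)=\sum_lv_l(t)A_l$ be any prescribed real potential. Write $v_l=\pi_lf_l/\langle q_l\rangle$, and set

$$
\|f\|_{[0,t]}^2=\int_0^t\sum_l\pi_lf_l^2\,ds,\qquad y(t)=\int_0^t\sum_l\pi_l|f_l|\,ds\le\sqrt\tau\,\|f\|_{[0,t]} .
$$

Let $U(t,s)=e^{-i(t-s)h}W(t,s)$ be the propagator of $h+V$. Put $B_j(t,s)=U(t,s)^\dagger A_jU(t,s)$ and $B_j(t)=B_j(t,0)$. The Dyson series gives

$$
|W(t,s)|_n\le e^{y(t)},\qquad |B_j(t,s)|_n\le\langle q_j\rangle^ne^{2y(t)} . \tag{14}
$$

When $V$ is the self-consistent potential of (6),

$$
\sigma_j(t)=Z(B_j(t))+\mathcal R_j(t),\qquad \mathcal R_j(t)=\operatorname{Tr}\gamma\,(B_j(t)-A_j). \tag{15}
$$

We call these the noise and response terms. The exponential bound (14) is too weak to close (15) for long times, so we need bounds that are nearly linear in $V$.

### 5.2 The response term

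**Lemma 1.** *If $R\ge2$ and $\|f\|_{[0,t]}\le R$, then $|\mathcal R_j(t)|\le C(1+y(t))\log R$.*

*Proof.* We have $\mathcal R_0=0$, so take $j\ne0$. We may omit the component $A_0$ of $V$, which contributes only a phase to $U$. Since $\gamma$ commutes with $h$, differentiation in $s$ gives

$$
\mathcal R_j(t)=i\int_0^t\sum_lv_l(s)\operatorname{Tr}\big([\gamma,A_l]B_j(t,s)\big)\,ds. \tag{16}
$$

The operator $[\gamma,e^{iq\cdot x}]$ maps $e_k$ to $(\gamma_{k+q}-\gamma_k)e_{k+q}$. Write the difference as a sum of unit lattice differences, and split each one into dyadic shells $K=1,2,4,\dots$. By (4), a unit difference is at most $CK^{-d}$ on shell $K$.

Each shell of $[\gamma,A_l]$ is therefore a sum of at most $C\langle q_l\rangle$ operators $Y$ satisfying

$$
\|Y\|_1\le C,\qquad \|Y\|_2\le CK^{-d/2},\qquad Y=\Pi'Y\Pi .
$$

Here $\Pi$ and $\Pi'$ project onto momentum balls of radius $2K$. The trace norm bound shows that each shell contributes at most $Cy(t)$ to (16).

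For large $K$ we use dispersion. For $q\ne0$, such a ball contains at most $CK^{d-1}$ points with a given value of the integer $q^2+2q\cdot k$. Bessel's inequality in time then gives, for $l\neq0$ and $r\le\tau$,

$$
\Big\|\int_0^rv(r')A_l[r']\,dr'\;\Pi\Big\|_2\le CK^{(d-1)/2}\|v\|_{L^2}. \tag{17}
$$

Let $J(r)=\int_0^r\sum_lv_l(s+r')A_l[r']\,dr'$, so that $W=W(t,s)$ is the time-ordered exponential of $-iJ'$. One integration by parts in Duhamel's formula gives

$$
\|(W-1)\Pi\|_2\le(1+y(t))\sup_r\|J(r)\Pi\|_2\le CR^2K^{(d-1)/2}.
$$

Since $B_j(t,s)=W^\dagger A_j[t-s]W$, it follows that

$$
|\operatorname{Tr}Y(B_j(t,s)-A_j[t-s])|\le\|Y\|_2\big(\|(W-1)\Pi\|_2+\|(W-1)\Pi'\|_2\big)\le CR^2K^{-1/2}.
$$

By (17) again, $|\int v_l(s)\operatorname{Tr}(YA_j[t-s])\,ds|\le CK^{-1/2}\|v_l\|_{L^2}$.

Now sum over the operators $Y$ and over $l$, using $\sum_l\langle q_l\rangle\|v_l\|_{L^2}\le R$. Shell $K$ contributes at most

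$$
C\min\{y(t),\,R^3K^{-1/2}\} \tag{18}
$$

to (16). We use the first bound for $K\le R^6$ and the second for $K>R^6$. ∎

### 5.3 The noise term

The self-consistent potential depends on $\xi$, so Gaussian estimates cannot be applied directly to $Z(B_j(t))$. We instead bound it for all potentials of a given size at once. Let $\kappa=\alpha/d-1/2>0$.

**Lemma 2.** *There are a random variable $L$ with $\mathbb EL\le C$ and random functions $\mathcal Z_R(t,j)$, $R=2,4,8,\dots$, which do not depend on $V$, such that*

$$
\|\mathcal Z_R\|_{[0,\tau]}\le LR^{1-\kappa},\qquad |Z(B_j(t))|\le\mathcal Z_R(t,j)\quad\text{whenever }\|f\|_{[0,t]}\le R .
$$

*Proof.* Put $p=R^2$. Split $u=u_<+\xi_>$, where $\xi_>$ contains the Gaussian modes with $|k|>R^{2/d}$, and split $\gamma=\gamma_<+\gamma_>$ accordingly. By (4),

$$
\operatorname{Tr}\gamma_<+\sqrt p\,\|\gamma_>\|_2+p\,\|\gamma_>\|\le CR^{1-2\kappa}.
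$$

Let $\Theta=\|u_<\|^2+R^{1-2\kappa}$, so that $\mathbb E\Theta\le CR^{1-2\kappa}$. Define

$$
Z_>(B)=\langle u_<,B\xi_>\rangle+\langle\xi_>,Bu_<\rangle+\langle\xi_>,B\xi_>\rangle-\operatorname{Tr}\gamma_>B .
$$

Then $|Z(B)-Z_>(B)|\le C\Theta\|B\|$.

For a vector $z$ of standard Gaussians, the Hanson–Wright inequality [14] bounds the $L^p$ norm of $\langle z,Mz\rangle-\operatorname{Tr}M$ by $C(\sqrt p\|M\|_2+p\|M\|)$. Let $\mathbb E_>$ denote the average over $\xi_>$ alone. For any $B$ that does not depend on $\xi_>$, we obtain

$$
(\mathbb E_>|Z_>(B)|^p)^{1/p}\le C\|B\|\big(\sqrt{p\|\gamma_>\|}\,\|u_<\|+\sqrt p\|\gamma_>\|_2+p\|\gamma_>\|\big)\le C\Theta\|B\|. \tag{19}
$$

Next we represent $B_j(t)$ as an average. Set $V=0$ after time $t$. Consider a Poisson process of points $(s,l,\varsigma)$, with $s\in[0,\tau]$ and $\varsigma=\pm1$, whose intensity is $R|v_l(s)|\,ds$ on $\varsigma=\operatorname{sgn}v_l(s)$. For a configuration with $s_1<\dots<s_n$, define

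$$
\mathsf W=\Big(1+\frac{i\varsigma_1}{R}\operatorname{ad}A_{l_1}[s_1]\Big)\cdots\Big(1+\frac{i\varsigma_n}{R}\operatorname{ad}A_{l_n}[s_n]\Big)A_j[t],
$$

where $\operatorname{ad}A=[A,\cdot\,]$. The factorial moment measures of a Poisson process are the products of its intensity. Expanding the product therefore shows that the mean of $\mathsf W$ is the Dyson series for $B_j(t)$.

Each factor differs from a unitary conjugation by a map of norm at most $2/R^2$. Hence $\|\mathsf W\|^p\le e^{2n}$.

We compare this process with a reference process that does not depend on $V$. Its intensity $I_0$ is $R^2\pi_l\,ds/2\tau$ for each sign, with total mass $R^2$, and its mean is denoted by $\mathsf E_0$. The ratio $r$ of the two intensities is at most $2\tau|f_l|/R$ on one sign and zero on the other. The likelihood ratio $\mathcal L$ thus satisfies

$$
\mathsf E_0\mathcal L=1,\qquad \mathsf E_0\mathcal L^2=\exp\int(r-1)^2dI_0\le e^{(1+2\tau)p}.
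$$

By interpolation, the norm of $\mathcal L$ with exponent $p/(p-1)$ is at most $(\mathsf E_0\mathcal L^2)^{1/p}$. Hölder's inequality gives

$$
|Z_>(B_j(t))|=|\mathsf E_0\,\mathcal L\,Z_>(\mathsf W)|\le e^{1+2\tau}\big(\mathsf E_0|Z_>(\mathsf W)|^p\big)^{1/p}.
$$

The right side no longer involves $V$. We define $\mathcal Z_R(t,j)$ to be this quantity plus $C\Theta$.

By (19) and $\mathsf E_0e^{2n}=e^{(e^2-1)p}$, we have $\mathbb E_>\mathsf E_0|Z_>(\mathsf W)|^p\le(C\Theta)^p$. Jensen's inequality then gives $\mathbb E\|\mathcal Z_R\|_{[0,\tau]}\le CR^{1-2\kappa}$. The variable $L=\sum_RR^{\kappa-1}\|\mathcal Z_R\|_{[0,\tau]}$ has the required properties. ∎

### 5.4 The classical potential

Let $\Omega=\{L+Z_*\le C/\delta\}$, with $C$ chosen so that Markov's inequality gives $\mathbb P(\Omega)\ge1-\delta$. From now on $u\in\Omega$, and $V$ is the self-consistent potential. Then $|f_j|\le\ell(1+|\sigma_j|)$.

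Put $R(t)=2+\|f\|_{[0,t]}$, which is finite and continuous. Insert lemmas 1 and 2 into (15), using in lemma 2 the dyadic number in $[R(t),2R(t))$. Taking the $L^2$ and $L^1$ norms of $f$ gives

$$
\begin{aligned}
R(t)&\le CR(t)^{1-\kappa}+C(1+y(t))\log R(t),\\
y(t)&\le CR(t)^{1-\kappa}+C\int_0^t(1+y(s))\log R(s)\,ds .
\end{aligned}
$$

The first inequality implies $R^{1-\kappa/2}\le C(1+y)$. Hence $\log R\le C\log(2+y)$, and $R^{1-\kappa}$ is bounded by a power of $1+y$ that is less than one. The second inequality becomes

$$
y(t)\le C+C\int_0^t(2+y)\log(2+y)\,ds .
$$

The corresponding differential equation does not blow up, because $\int^\infty dy/(y\log y)=\infty$. Therefore

$$
y(\tau)+\|f\|_{[0,\tau]}\le C\quad\text{on }\Omega. \tag{20}
$$

By (12), (14), (15) and lemma 1, all the $u_k(t)$ and $\sigma_j(t)$ are also bounded by $C$. No conservation of energy or sign of the interaction has been used.

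### 5.5 The quantum fluctuations

Define

$$
D(B)=g\,d\Gamma(B)-\langle u,Bu\rangle,\qquad b(\zeta)=\sqrt g\,\hat a(\zeta)-\langle\zeta,u\rangle .
$$

By a *fluctuation operator* we mean $D(B)$, $b(\zeta)$ or $b(\zeta)^\dagger$. Its *size* is $|B|_0$ or $\sum_k|\zeta_k|$.

Complete the square in (2) about $\sigma_j(t)$, and pass to the interaction picture of $d\Gamma(h+V(t))$. Up to a c-number, the remaining Hamiltonian is

$$
\hat H_I(t)=\frac1{2g}\sum_j\lambda_jD_j^2,\qquad D_j=D(B_j(t)).
$$

Let $S(t,s)$ be its propagator. Then

$$
\hat X(t)-X(t)=S(0,t)\,\mathsf X\,S(t,0), \tag{21}
$$

where $\mathsf X$ is $D(B_j(t))$, $b(U(t,0)^\dagger e_k)$ or the adjoint of the latter. By (14) and (20), its size is at most $C$.

Let $M_n(\Phi)$ be the supremum of $\|\mathsf X_1\cdots\mathsf X_n\Phi\|$ over fluctuation operators of size at most one, with $M_0(\Phi)=\|\Phi\|$. We call a $g$-dependent vector $\Phi$ *regular* if, for every $n\ge0$,

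$$
M_n(\Phi)\le C_n\varepsilon^n,\qquad \|\hat N^n\Phi\|\le C_ng^{-C_n}.
$$

All the generators below are bounded on each number sector, and the second condition justifies summation over the sectors.

The state $\Psi_u$ is regular. Indeed, after displacing it to the vacuum,

$$
D(B)\to\sqrt g\,\big(\hat a^\dagger(Bu)+\hat a(B^\dagger u)\big)+g\,d\Gamma(B),\qquad b(\zeta)\to\sqrt g\,\hat a(\zeta).
$$

By (12), operators of unit size then have norm at most $C_n\varepsilon$ on states with at most $n$ quanta. It is also clear that $\varepsilon^{-1}\mathsf X\Phi$ is regular whenever $\Phi$ is regular and $\mathsf X$ has bounded size.

**Lemma 3.** *For $s,t\in[0,\tau]$, the propagator $S(t,s)$ maps regular vectors to regular vectors, uniformly in $s$ and $t$.*

*Proof.* The equations of motion for $M_n$ involve $M_{n+1}$. We close them by changing the interaction at large $D_j$, and afterwards show that the change has negligible effect.

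*A bounded interaction.* Fix a large even integer $n_0$. Truncating the power series of $x^2/2=2\arcsin^2(\sin(x/2))$ in $\sin^2(x/2)$ gives a real, even trigonometric polynomial $F(x)=\sum_\nu F_\nu e^{i\nu x}$. It satisfies, for all real $x$,

$$
|F(x)-x^2/2|\le C|x|^{n_0},\qquad |F'(x)|\le C\min(1,|x|). \tag{22}
$$

Let $\Phi_F(t)$ evolve under $g^{-1}\sum_j\lambda_jF(D_j)$, starting from a regular vector $\Phi$ at time $s$.

*Conjugation.* For $\mathsf X$ of size at most one, put $\mathsf X(r)=e^{-irD_j}\mathsf Xe^{irD_j}$. Let $B(r)=e^{-irgB_j}Be^{irgB_j}$ and $\zeta(r)=e^{-irgB_j}\zeta$. Then $\mathsf X(r)$ is

$$
D(B(r))+\langle u,(B(r)-B)u\rangle\qquad\text{or}\qquad b(\zeta(r))+\langle\zeta(r)-\zeta,u\rangle,
$$

or the adjoint of the second expression.

Set $\chi_j=\min(\langle q_j\rangle,1+m)$, so that $g\chi_j\le\varepsilon^2$. Equations (12)–(14) and (20) give

$$
|\langle u,[B_j,B]u\rangle|\le C\chi_j|B|_0,\qquad |\langle\zeta,u\rangle|\le C\sum_k|\zeta_k| .
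$$

For $r$ in a bounded interval we therefore have

$$
\mathsf X(r)=\mathsf X_{(0)}+z_0,\qquad \mathsf X'(r)=g(\mathsf X_{(1)}+z_1),\qquad \mathsf X''(r)=g^2(\mathsf X_{(2)}+z_2). \tag{23}
$$

The $\mathsf X_{(\cdot)}$ are fluctuation operators of size at most $C$. The scalars obey $|z_0|\le Cg\chi_j\le C\varepsilon$ and $|z_1|,|z_2|\le C\chi_j$.

*Closed inequalities.* Let $\mathsf P=\mathsf X_1\cdots\mathsf X_n$ and $\mathsf P(r)=\mathsf X_1(r)\cdots\mathsf X_n(r)$. We have $[\mathsf P,e^{i\nu D_j}]=e^{i\nu D_j}(\mathsf P(\nu)-\mathsf P)$, so Taylor's formula gives

$$
[\mathsf P,F(D_j)]=-iF'(D_j)\mathsf P'(0)+\sum_\nu F_\nu e^{i\nu D_j}\int_0^\nu(\nu-r)\mathsf P''(r)\,dr. \tag{24}
$$

Define $\mathcal M_n=\max_{0\le n'\le n}\varepsilon^{n-n'}M_{n'}(\Phi_F)$, and apply (24) to $\Phi_F$.

In the first term, use $|F'|\le C$ on the operator parts of (23), and $|F'(x)|\le C|x|$ on the scalar parts. In the second case $D_j$ takes the place of the missing factor. Both cases give at most $Cg\chi_jM_n$.

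The second term is at most

$$
Cg^2\big(\mathcal M_n+\chi_j\mathcal M_{n-1}+\chi_j^2\mathcal M_{n-2}\big)\le Cg\chi_j\mathcal M_n,
$$

where terms with a negative index are omitted. Here we used $\mathcal M_{n-1}\le\mathcal M_n/\varepsilon$ and $g\chi_j\le\varepsilon^2$.

Since $\sum_j|\lambda_j|\chi_j\le\ell$, Duhamel's formula gives $\mathcal M_n(t)\le C\varepsilon^n+C|\int_s^t\mathcal M_n|$. Gronwall's inequality yields

$$
M_n(\Phi_F(t))\le C\varepsilon^n\qquad\text{for every }n. \tag{25}
$$

*Return to the true interaction.* Let $\Delta=S(t,s)\Phi-\Phi_F(t)$. Duhamel's formula, (22) and (25) with $n=n_0$ give $\|\Delta\|\le C\varepsilon^{n_0}/g$.

Both evolutions conserve $\hat N$, and a fluctuation operator of unit size is bounded relative to $\hat N+1$ with constant $C/g$. Hence

$$
\|\mathsf P\Delta\|^2\le\|\Delta\|\,\|\mathsf P^\dagger\mathsf P\Delta\|\le C\varepsilon^{n_0}g^{-C_n'},
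$$

with an exponent $C_n'$ that does not depend on $n_0$. By (5), $g^{-1}\le\varepsilon^{-2/\beta}$. Choosing $n_0$ large in terms of $n$ makes the right side at most $C\varepsilon^{2n}$. Together with (25), this proves the lemma. ∎

*Proof of theorem 1.* By (21), the vector in (7) is

$$
S(0,t_1)\mathsf X_1S(t_1,t_2)\mathsf X_2\cdots\mathsf X_nS(t_n,0)\Psi_u .
$$

Applying lemma 3 successively from the right proves (7).

For (8), let $\theta(t)$ be the supremum of $|\langle\mathsf X\rangle|$ in the state $S(t,0)\Psi_u$, over fluctuation operators of size at most one. Then $\theta(0)=0$. By (23), we have $i[D_j,\mathsf X]=-g(\mathsf X_{(1)}+z_1)$, and so

$$
\Big|\frac{d\langle\mathsf X\rangle}{dt}\Big|\le\frac12\sum_j|\lambda_j|\,\big|\langle\{D_j,\mathsf X_{(1)}+z_1\}\rangle\big|\le C\varepsilon^2+C\theta .
$$

Thus $\theta\le C\varepsilon^2$. Now expand each $\hat X$ in (8) about its bounded classical value. Terms with one fluctuation are controlled by $\theta$, and terms with two or more by (7). ∎

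## 6. The projected Gross–Pitaevskii equation

We now drop the incoherent region altogether. With $m_\Lambda=\sum_{|k|\le\Lambda}\gamma_k$, the PGPE is

$$
i\partial_t\psi=h\psi+P\big\{\big(V_{\rm ext}+w*(|\psi|^2-m_\Lambda)\big)\psi\big\}. \tag{26}
$$

Its densities are $\sigma_j^\Lambda=\langle\psi,A_j\psi\rangle-m_\Lambda\delta_{j0}$. Let $\mathcal O^\Lambda(\psi_0)$ be the value of the observable (9) along the solution with initial value $\psi_0$.

For this equation we can treat states that are not mixtures of coherent states. Let

$$
d\mathsf E(\psi_0)=|\Psi_{\psi_0}\rangle\langle\Psi_{\psi_0}|\,\frac{d\psi_0}{(\pi g)^{\operatorname{rank}P}}
$$

be the coherent state resolution of the identity for the modes $|k|\le\Lambda$. The Husimi distribution of a state $\rho'$ on the coherent region is $\operatorname{Tr}\rho'\,d\mathsf E$.

**Theorem 2.** *Fix the potentials, $\varphi$, and an observable of the form (9). For each $g$, let $\rho$ satisfy (3)–(5) with fixed constants. Let $\rho'$ be any state whose relative entropy satisfies $\operatorname{Tr}\rho'(\log\rho'-\log\rho)\le C_0$. Then*

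$$
\lim_{\Lambda\to\infty}\ \limsup_{g\to0}\ \Big|\operatorname{Tr}\rho'\hat{\mathcal O}-\int\mathcal O^\Lambda(\psi_0)\operatorname{Tr}\rho'\,d\mathsf E(\psi_0)\Big|=0 .
$$

*Proof.* Set $\hat{\mathcal O}^\Lambda=\int\mathcal O^\Lambda\,d\mathsf E$, which has norm at most one. For any number $z$,

$$
\|(\hat{\mathcal O}^\Lambda-z)\Psi_u\|^2\le\int|\mathcal O^\Lambda(\psi_0)-z|^2\,e^{-\|\psi_0-Pu\|^2/g}\frac{d\psi_0}{(\pi g)^{\operatorname{rank}P}}.
$$

At fixed $\Lambda$, the function $\mathcal O^\Lambda$ is bounded and locally Lipschitz, uniformly in $g$. With $z=\mathcal O^\Lambda(Pu)$, the average of the right side over $u$ therefore vanishes as $g\to0$.

Appendix B shows that $\mathcal O^\Lambda(Pu)-\mathcal O(u)\to0$ in probability as $\Lambda\to\infty$, uniformly in $g$. Combining these two facts with (10), the operator

$$
\Xi=(\hat{\mathcal O}-\hat{\mathcal O}^\Lambda)^\dagger(\hat{\mathcal O}-\hat{\mathcal O}^\Lambda)
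$$

satisfies $\operatorname{Tr}\rho\,\Xi\to0$ in the iterated limit.

Relative entropy does not increase when $\Xi$ is measured, and $0\le\Xi\le4$. The classical entropy inequality then gives, for every $s>0$,

$$
s\operatorname{Tr}\rho'\Xi\le C_0+\log\operatorname{Tr}\rho\,e^{s\Xi}\le C_0+e^{4s}\operatorname{Tr}\rho\,\Xi .
$$

Taking the iterated limit and then $s\to\infty$ shows that $\operatorname{Tr}\rho'\Xi\to0$. The difference in the theorem is at most $(\operatorname{Tr}\rho'\Xi)^{1/2}$. ∎

Interacting Gibbs states satisfy the hypothesis. Take $\rho\propto e^{-g\,d\Gamma(h+1)}$ and

$$
\rho'\propto e^{-g\,d\Gamma(h+1)-\hat W},\qquad \hat W=\tfrac12\sum_j\lambda_j'\hat\sigma_j^2,
$$

with summable $\lambda'_j\ge0$. Since $\hat W\ge0$, the Gibbs variational principle bounds the relative entropy by

$$
\operatorname{Tr}\rho\,\hat W\le\tfrac12\sum_j\lambda_j'\,(\|\gamma\|_2^2+gm)\le C .
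$$

The choice $\lambda'=\lambda$ and $V_{\rm ext}=0$ is the equilibrium setting of [10]. Other choices describe a sudden change of the external potential or of the interaction, including a change to attraction.

## 7. Conclusions and prospects

We have shown that the closed FTGPE (6) follows from many-body dynamics for non-thermal states and for either sign of the interaction. Its accuracy is set by $g+g^2N$, even when a fixed fraction of the atoms occupy modes with fewer than one atom each. The PGPE gives the same predictions for bounded observables as its cutoff is removed.

The results have limits. The box and the range of the potential are fixed, so contact interactions are excluded. The constants grow rapidly with $\tau$ and $1/\delta$, so we do not reach the kinetic times on which the cloud thermalises. The optimal rate holds along trajectories in $\Omega$. Our ensemble statements, (10) and theorem 2, are weaker and concern bounded observables, whereas [10] also treats polynomial observables in the Gibbs state. Extending the error bound to contact interactions and to kinetic times are the natural next problems.

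## Appendix A. Bounds on the initial field

We prove (11). We have

$$
Z(E(q,a))=\sum_k(u^*_{k+q}u_k-\gamma_k\delta_{q0})e^{ik\cdot a}.
$$

The part quadratic in $\varphi$ is at most $C_0^2$. Choose $s>0$ with $\alpha-2s>d/2$. Then $\tilde\gamma_k=\langle k\rangle^{2s}\gamma_k$ is bounded in $\ell^b$ for some $b<2$.

Each of the three remaining parts is a random Fourier series in $a$. In one cross term we shift $k$ by $q$, which changes only a phase. After applying $(1-\nabla_a^2)^{s/2}$, their variances at each $a$ are at most

$$
\sum_k\tilde\gamma_k\gamma_{k+q}\qquad\text{or}\qquad\sum_k\tilde\gamma_k|\varphi_{k\pm q}|^2 .
$$

By Young's inequality, these sequences in $q$ are bounded in $\ell^r$ for all large $r$.

For a Gaussian polynomial of degree at most two, the moment of order $2r$ is bounded by a constant times the $r$th power of the second moment. Choose $r$ with $2rs>d$, and use the Sobolev embedding $W^{s,2r}\subset L^\infty$. Each part then satisfies $\mathbb E\sum_q\sup_a|\cdot|^{2r}\le C$, which gives $\mathbb EZ_*\le C$.

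For the second bound, split $G=\sum_KG_K$ with a smooth dyadic partition of unity in $k$. Since $\alpha\ge d-1$, condition (4) gives $|G_K|\le CK$. Two summations by parts, along the axis on which $a$ is largest, give $|G_K(a)|\le C/(K|a|^2)$. Summing the smaller of the two bounds over dyadic $K$ gives $|G(a)|\le C/|a|$.

## Appendix B. Removal of the cutoff

Let $\psi$ solve (26) with $\psi(0)=Pu$. We show that, for fixed $j,k,t$, the differences $\sigma_j^\Lambda(t)-\sigma_j(t)$ and $\psi_k(t)-u_k(t)$ tend to zero in probability as $\Lambda\to\infty$. The convergence is uniform over all $\gamma$ satisfying (4).

For a prescribed potential, define $B_j^\Lambda$ and $\mathcal R^\Lambda_j$ by replacing every $A_l$ by $PA_lP$. For fixed $R\geq2$, put

$$
\mathcal E_j(t)=\sup_{\|f\|_{[0,\tau]}\le R}\Big(|Z(B_j(t)-B_j^\Lambda(t))|+|\mathcal R_j(t)-\mathcal R_j^\Lambda(t)|\Big).
$$

We claim that $\mathbb E\,\mathcal E_j(t)^2$ is bounded uniformly in $j,t,\Lambda$, and tends to zero for each $j,t$.

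*Noise term.* The integrand of order $n$ in the Dyson series of $B_j-B_j^\Lambda$ is a difference $\Delta_n$ of two nested commutators, with $\|\Delta_n\|\le2^{n+1}$. Both $\Delta_n$ and its adjoint annihilate $e_k$ when

$$
|k|+|q_j|+|q_{l_1}|+\dots+|q_{l_n}|\le\Lambda. \tag{27}
$$

The Cauchy–Schwarz inequality removes the dependence on the potential:

$$
|Z(B_j-B_j^\Lambda)|\le\sum_n\frac{R^n}{\sqrt{n!}}\Big(\int_{[0,\tau]^n}\sum_{l_1,\dots,l_n}\pi_{l_1}\cdots\pi_{l_n}|Z(\Delta_n)|^2\,ds\Big)^{1/2}.
$$

We always have $\mathbb E|Z(\Delta_n)|^2\le C4^n$. For fixed indices and large $\Lambda$, (27) shows that only modes with $|k|>\Lambda/2$ enter $Z(\Delta_n)$. The tails of $\gamma$ in $\ell^2$ and of $\varphi$ in $L^2$ vanish, so $\mathbb E|Z(\Delta_n)|^2\to0$. Dominated convergence proves the claim for this term.

*Response term.* The proof of lemma 1 applies unchanged to $\mathcal R_j^\Lambda$, because inserting $P$ does not increase the norm in (17). By (18), the shells $K>K_0$ contribute at most $CR^3K_0^{-1/2}$ to either response. In the other shells, the terms with $|q_l|>K_1$ contribute at most

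$$
CR\log(2K_0)\Big(\sum_{|q_l|>K_1}\pi_l\Big)^{1/2}.
$$

Both contributions can be made small by choosing first $K_0$ and then $K_1$.

The remaining terms involve finitely many $e_k$. Apply Markov's inequality to the failure of (27) in the Dyson series, using $\int\sum_l|q_l||v_l|\le\sqrt\tau R$. For large $\Lambda$ this gives

$$
\|(B_j-B_j^\Lambda)(t,s)e_k\|\le\frac{C_R}{\Lambda-|k|-|q_j|}\to0 .
$$

This proves the claim. By dominated convergence, $\|\mathcal E\|_{[0,\tau]}\to0$ in probability.

*Stability.* For two prescribed potentials $V$ and $V'$, with primes marking quantities built from $V'$,

$$
B_j(t)-B_j'(t)=i\int_0^t\sum_l(v_l-v_l')\big[B_l'(s),\,U'(s,0)^\dagger B_j(t,s)U'(s,0)\big]\,ds .
$$

Take $V$ from (6) and $V'$ from (26). Choose $R\ge2$ to exceed the bound (20) by at least one. On $\Omega$, and as long as $\|f'\|_{[0,t]}\le R$, equations (13) and (14) give

$$
|\sigma_j(t)-\sigma_j^\Lambda(t)|\le\mathcal E_j(t)+C\int_0^t\sum_l\pi_l|\sigma_l-\sigma_l^\Lambda|\,ds. \tag{28}
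$$

Gronwall's inequality yields $\|f-f'\|_{[0,t]}\le\ell\|\sigma-\sigma^\Lambda\|_{[0,t]}\le C\|\mathcal E\|_{[0,\tau]}$. When the right side is less than one, continuity extends this bound to $t=\tau$. Since $\delta$ is arbitrary, (28) then gives convergence of each density.

For the amplitudes, use the Dyson series in the norm $\sup_k|u_k|$, which is bounded by (12). Changing $V$ to $V'$ alters $u_k(t)$ by at most $C\|f-f'\|_{[0,\tau]}$. Inserting the projectors alters it by at most $C/(\Lambda-|k|)$, by the same Markov bound as above. Both tend to zero in probability.
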